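# The Complexity of Optimal Pure State Transformations with Zero Communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal fidelity for converting one bipartite pure state into another by local operations and shared randomness (LOSR) is known to be the value of a non-convex optimization. No efficient method with an accuracy guarantee has been available for it. In this work we compute the optimal fidelity, together with a conversion strategy, to relative error $\varepsilon$ in time $2^{O(\varepsilon^{-1/2}\log^2(1/\varepsilon))}$ times a polynomial in the input size. For many-copy states the time is polynomial in the number of copies. Under the Exponential Time Hypothesis, the exponent is optimal up to logarithmic factors. We also show that the exact problem is solvable in polynomial time for two-qubit targets and is NP-complete for two-qutrit targets, and that with free EPR pairs a single linear program gives any desired accuracy.

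## I. Introduction

A resource theory is most useful when one can determine how well a given resource converts into another. For bipartite pure states under local operations and classical communication (LOCC), this is settled. Exact conversion is decided by majorization [1], and the best approximate conversion can be read off from the Schmidt coefficients by an explicit procedure [2].

The communication in these protocols cannot in general be removed [3, 4]. Parties who cannot communicate are left with local operations and shared randomness (LOSR). An exact LOSR conversion is possible precisely when the Schmidt vector of the initial state factors as that of the target tensored with a second vector [5]. This almost never happens, so the relevant quantity is the best achievable fidelity.

George and Chitambar [6] expressed this fidelity as a maximization over the Schmidt vector of a discarded state. Their objective takes a tensor product and then sorts it, which makes the problem non-convex. They suggested local search for lower bounds and a semidefinite program for upper bounds, neither with an accuracy guarantee. Whether the optimal fidelity can be evaluated efficiently was left open. This work answers that question.

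### A. Summary of Results

Let $F$ be the optimal LOSR fidelity and $S$ the bit length of the input. Our main result is a matching pair of bounds.

- **Algorithm (Theorems 4 and 5).** A strategy with fidelity at least $(1-\varepsilon)F$ can be found in time $2^{O(\varepsilon^{-1/2}\log^2(1/\varepsilon))}\,\mathrm{poly}(S)$. This remains true when the states are tensor products specified by their factors, although their Schmidt ranks are then exponentially large.
- **Optimality (Theorem 11).** Under the Exponential Time Hypothesis, there is a constant $C$ such that no algorithm estimates $F$ to within $\varepsilon$ in time $2^{\varepsilon^{-1/2}/\log^{C}(1/\varepsilon)}\,\mathrm{poly}(S)$.

We also locate the boundary of exact solvability. For targets of Schmidt rank two, $F$ is given by a maximum weight matching (Corollary 1). For every fixed rank $m\ge3$, deciding whether $F$ reaches a threshold is NP-complete (Theorem 10). Finally, if EPR pairs are free, one linear program gives relative error $\varepsilon$ in time $\mathrm{poly}(S,1/\varepsilon)$ (Theorem 6).

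### B. Relation to Previous Work

The closest work is [6], whose formula is our starting point. Its local unitary counterpart goes back to Vidal, Jonathan and Nielsen [2]. Ao, Philip and Streltsov [7] recently used the formula of [6] to determine the asymptotic LOSR conversion rates, and Ito, Kumagai and Hayashi [8] had earlier studied the asymptotics under local unitaries. Those results concern infinitely many copies. Ours apply to any finite number of copies, at any rate.

Hardness is known for decomposing a distribution as a convolution [9] and for recognizing sumsets [10]. In those problems the factors are unknown. Here one factor is given, the exact problem is easy, and all the difficulty comes from approximation.

Several general techniques are borrowed. Enumerating the large items and treating the rest by linear programming is standard in approximation schemes; see, for example, [11]. Even subdivisions [12], planar spin systems in a field [13] and grid drawings [14] are familiar ways to encode independent sets. The use of short probabilistically checkable proofs to bound the running time of approximation schemes follows Marx [15].

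### C. Organization of the Paper

Sections II and III give notation and background. Section IV presents the single copy algorithm. Section V treats many copies and free EPR pairs. Section VI proves the lower bounds, and Section VII discusses what remains open. Appendix A contains a graph drawing lemma.

## II. Basic Notation

We write $[n]=\{1,\dots,n\}$, and $\|\cdot\|$ is the Euclidean norm. For a non-negative vector $x$, let $x^\downarrow$ be its decreasing rearrangement, padded with zeros as needed, and set
$$\langle x,y\rangle_\downarrow=\sum_e x^\downarrow_e\,y^\downarrow_e .$$
By the rearrangement inequality, this is the largest inner product over all one-to-one pairings of the entries of $x$ and $y$.

Up to local unitaries, the *target* and the *seed* (initial state) are
$$|\psi\rangle=\frac1{\|a\|}\sum_{i\in[m]}a_i|ii\rangle,\qquad |\phi\rangle=\frac1{\|b\|}\sum_{j\in[d]}b_j|jj\rangle ,$$
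with $a_i,b_j>0$. The lists $a$ and $b$ need not be normalized. We define
$$F=\sup_{\mathcal E\in\mathrm{LOSR}}\langle\psi|\,\mathcal E(|\phi\rangle\langle\phi|)\,|\psi\rangle,\qquad f=\|a\|^2\|b\|^2F .$$

In computational statements, $a$ and $b$ consist of positive integers written in binary, with total bit length $S$. A list is *explicit* if all its entries are written out. It is *compressed* if each distinct value is given once, with its multiplicity in binary. Lists are explicit unless stated otherwise. Throughout, $0<\varepsilon\le1/2$.

## III. Background & Motivation

*The optimal fidelity.* For a nonzero, non-negative vector $c$ of finite length, let
$$F_c=\frac{\langle a\otimes c,\,b\rangle_\downarrow^2}{\|a\|^2\|b\|^2\|c\|^2}.$$

**Proposition 1** ([6, Theorem 4]; see also [7, Lemma S1])**.** $F=\max_cF_c$.

We recall why this holds. The fidelity with a pure target is linear in the channel, so shared randomness does not help. After dilating the local channels to isometries, the fidelity is the largest squared overlap with $|\psi\rangle\otimes|\zeta\rangle$, where $|\zeta\rangle$ is a state of the discarded systems. If $|\zeta\rangle$ has Schmidt coefficients proportional to $c$, von Neumann's trace inequality shows that the best isometries give $F_c$. These isometries match the Schmidt bases in decreasing order, so $c$ specifies a strategy with fidelity at least $F_c$.

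The next lemma shows that restricting to integer inputs loses nothing.

**Lemma 1.** If every entry of $a$ and $b$ is multiplied by its own factor in $[1,1+\eta]$, then each $F_c$, and hence $F$, changes by a factor between $(1+\eta)^{-4}$ and $(1+\eta)^4$.

*Proof.* The numerator and the denominator of $F_c$ are each multiplied by a factor in $[1,(1+\eta)^4]$. ∎

Local search can fail in Proposition 1 even in the smallest case.

**Example 1** (On local maxima)**.** Let the seed be an EPR pair and let $a=(\sqrt{0.9},\sqrt{0.1})$. For $c=(\sqrt{1-r},\sqrt r)$,
$$F_c=\begin{cases}0.8\,(1-r), & 0\le r\le0.1,\\ 0.45\,(\sqrt{1-r}+\sqrt r)^2, & 0.1\le r\le 0.5.\end{cases}$$
The local unitary strategy $r=0$ is a strict local maximum with value $0.8$, while $r=1/2$ gives $0.9$. The latter value is attained by discarding the seed and preparing $|00\rangle$. Thus local unitaries are not always optimal for two-qubit seeds, contrary to a statement in the arXiv version of [6]. Corollary 1 gives the correct value.

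*Complexity assumptions.* The Exponential Time Hypothesis (ETH) asserts that, for some $\delta>0$, 3SAT on $\nu$ variables cannot be solved in time $O(2^{\delta\nu})$. By the sparsification lemma [16], it excludes time $2^{o(\nu)}$ also when $\nu$ is the number of clauses.

## IV. Single Copy Conversion with Zero Communication

We first rewrite Proposition 1 as a finite problem. This solves the case of two-qubit targets. It also shows that an error in $c$ costs fidelity only to second order, which is the source of the exponent $\varepsilon^{-1/2}$ in the general algorithm.

### A. Reduction to Partitions of the Schmidt Coefficients

**Definition 1.** A *labelling* is an injective map $\pi:[d]\to[m]\times[d]$, written $j\mapsto(i(j),k(j))$. Its $k$-th *block* is the vector $u^k\in\mathbb R^m$ with $u^k_{i(j)}=b_j$ whenever $k(j)=k$, and zeros elsewhere. We set $v^\pi_k=\langle a,u^k\rangle$.

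A labelling is a protocol: both parties apply $|j\rangle\mapsto|i(j)\rangle|k(j)\rangle$ and discard the second register. Its fidelity is $\|v^\pi\|^2/(\|a\|^2\|b\|^2)$.

**Theorem 2.** We have
$$f=\max_\pi\|v^\pi\|^2,\qquad \|b\|^2(1-F)=\min_\pi\sum_k\operatorname{dist}(u^k,\mathbb Ra)^2. \tag{1}$$
Moreover, let $c^*=v^\pi$ for an optimal $\pi$, and let $J(c)=2\langle a\otimes c,b\rangle_\downarrow-\|c\|^2$. Then every non-negative $c$ satisfies
$$f-\|c-c^*\|^2\le J(c)\le f. \tag{2}$$

*Proof.* A pairing of $b$ with $a\otimes c$ involves at most $d$ entries of $c$. After renaming those entries it is a labelling $\pi$, and its value is $\sum_kv^\pi_kc_k\le\|v^\pi\|\|c\|$. Equality holds for $c=v^\pi$. With Proposition 1, this proves the first identity. The second follows from $\sum_k\|u^k\|^2=\|b\|^2$ and $\operatorname{dist}(u,\mathbb Ra)^2=\|u\|^2-\langle a,u\rangle^2/\|a\|^2$.

Using the optimal labelling as the pairing gives
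$$J(c)\ge2\langle c^*,c\rangle-\|c\|^2=f-\|c-c^*\|^2 .$$
Finally, $J(c)\le2\sqrt f\,\|c\|-\|c\|^2\le f$. ∎

In particular, the discarded state needs Schmidt rank at most $d$, whereas the bound in [6] is $md$.

### B. Two-Qubit Targets

**Corollary 1.** Let $m=2$, $a_1\ge a_2$ and $b_1\ge\dots\ge b_d$. Then
$$f=a_1^2\|b\|^2+\max_{\mathcal M}\sum_{\{j<j'\}\in\mathcal M}\Big[2a_1a_2b_jb_{j'}-(a_1^2-a_2^2)\,b_{j'}^2\Big],$$
where $\mathcal M$ ranges over the matchings of the complete graph on $[d]$. Hence $F$ and an optimal protocol can be computed exactly in polynomial time.

*Proof.* A block containing only $b_j$ contributes at best $a_1^2b_j^2$ to $\|v^\pi\|^2$. A block containing $b_j\ge b_{j'}$ contributes at best $(a_1b_j+a_2b_{j'})^2$. The bracket is the gain from joining two singletons. Maximum weight matching is solvable in polynomial time [17]. ∎

### C. Linear Programs for the Optimal Fidelity

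We now describe $c$ by how many entries it has of each size. In these variables the objective is concave, and the only remaining difficulty is that the counts must be integers.

Fix an integer $t\ge3$. Define the grid $\gamma_\ell=(1+1/t)^{L-\ell}$ for $\ell\in[L]$, where $L$ is the least positive integer with $\gamma_1\ge(\sum_ia_i)\max_jb_j$. Put $\gamma_{L+1}=0$. Then $L=O(tS)$, and every nonzero entry of $c^*$ lies in $[\gamma_L,\gamma_1]$, since $a$ and $b$ are integer lists.

A *grid vector* is a vector $c$ whose nonzero entries lie on the grid. We describe it by its *counts*
$$N_\ell=\#\{k:c_k\ge\gamma_\ell\},\qquad 0=N_0\le N_1\le\dots\le N_L .$$
Let $\mathcal K$ be the cone of all real sequences satisfying these inequalities. We use the following data:

- $\beta_1>\beta_2>\cdots$ are the distinct values in $b$, followed by a zero, and $B_j$ is the number of entries of $b$ that are at least $\beta_j$.
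- $\omega_1>\omega_2>\cdots$ are the distinct products $a_i\gamma_\ell$ with $\ell\in[L]$, followed by a zero.
- $\ell(i,r)$ is the largest $\ell$ with $a_i\gamma_\ell\ge\omega_r$, or $0$ if there is none.

For $N\in\mathcal K$, define $M_r(N)=\sum_{i\in[m]}N_{\ell(i,r)}$ and
$$T(N)=\sum_{r,j}(\omega_r-\omega_{r+1})(\beta_j-\beta_{j+1})\min\{M_r(N),B_j\},$$
$$W(N)=\sum_{\ell}(\gamma_\ell^2-\gamma_{\ell+1}^2)N_\ell .$$
The sum defining $T$ runs over the nonzero $\omega_r$ and $\beta_j$.

**Lemma 3.**

1. If $N$ are the counts of a grid vector $c$, then $T(N)=\langle a\otimes c,b\rangle_\downarrow$ and $W(N)=\|c\|^2$.
2. If $N'\ge\lambda N$ entrywise and $0\le\lambda\le1$, then $T(N')\ge\lambda T(N)$.
3. Maximizing $2T-W$ over a nonempty polyhedron in $\mathcal K$ is a bounded linear program. Apart from the description of the polyhedron, its size is $\mathrm{poly}(S,t)$, also for compressed lists.

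*Proof.* The number of entries of $a\otimes c$ that are at least $\omega_r$ is $M_r(N)$. Therefore
$$(a\otimes c)^\downarrow_e=\sum_r(\omega_r-\omega_{r+1})\mathbf 1[e\le M_r(N)],\qquad b^\downarrow_e=\sum_j(\beta_j-\beta_{j+1})\mathbf 1[e\le B_j].$$
Multiplying and summing over $e$ gives $T(N)$. The formula for $W$ is a telescoping sum. This proves Item 1.

Item 2 holds because $M_r$ is linear with non-negative coefficients and $\min\{\lambda x,B\}\ge\lambda\min\{x,B\}$.

For Item 3, replace each minimum by a variable that is bounded above by both arguments. The number of such variables depends only on $L$ and on the numbers of distinct values in $a$ and $b$. The program is bounded because $T$ is bounded and $W\ge0$. ∎

Rounding down a count that exceeds $t^2$ has little effect. We therefore enumerate the small counts and let the large ones be real.

**Definition 2.** A *head* is a nonzero integer sequence $0=H_0\le H_1\le\dots\le H_L\le t^2$. Let $\ell_0$ be its first index with $H_{\ell_0}>0$. The head is *admissible* if $H_\ell=t^2$ whenever both $H_\ell>H_{\ell-1}$ and $\gamma_\ell<\gamma_{\ell_0}/t^2$. We set
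$$\mathcal P_H=\{N\in\mathcal K:\ N_\ell=H_\ell\text{ if }H_\ell<t^2,\quad N_\ell\ge t^2\text{ if }H_\ell=t^2\}.$$

**Theorem 4.** Let $U_t$ be the maximum of $2T(N)-W(N)$ over all admissible $H$ and all $N\in\mathcal P_H$. Let $N$ attain it, and let $c$ be the grid vector with counts $\lfloor N_\ell\rfloor$. Then
$$\Big(1-\frac4{t^2}\Big)F\ \le\ \frac{U_t}{\|a\|^2\|b\|^2}\ \le\ \Big(1+\frac1{t^2}\Big)^2F_c . \tag{3}$$
Consequently, for explicit or compressed lists, one can compute a compressed vector $c$ and its value $F_c\ge(1-\varepsilon)F$ in time
$$2^{O(\varepsilon^{-1/2}\log^2(1/\varepsilon))}\,\mathrm{poly}(S).$$

*Proof.* We begin with the left inequality. Rename the blocks so that $c^*$ is decreasing, and pad it to length at least $t^2$. Round each nonzero entry down to the grid to obtain $\hat c$. Since $\|c^*\|^2=f$,
$$\|\hat c-c^*\|\le\sqrt f/t. \tag{4}$$
Among the first $t^2$ entries of $\hat c$, lower every entry smaller than $\hat c_1/t^2$ to the value $\hat c_{t^2}$. The result $c'$ is a decreasing grid vector, and
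$$\|c'-\hat c\|^2\le t^2\,(\hat c_1/t^2)^2\le f/t^2 .$$

Let $N'$ be the counts of $c'$, and put $H_\ell=\min\{N'_\ell,t^2\}$. An increase of $H$ at $\ell$ means that one of the first $t^2$ entries of $c'$ equals $\gamma_\ell$. If $\gamma_\ell<\hat c_1/t^2$, that entry equals $c'_{t^2}$, so $H_\ell=t^2$. Thus $H$ is admissible and $N'\in\mathcal P_H$. By Lemma 3 and (2),
$$U_t\ge J(c')\ge f-\|c'-c^*\|^2\ge(1-4/t^2)f .$$

For the right inequality, note that each $N_\ell$ is either an integer or at least $t^2$. Hence $N\ge\lfloor N\rfloor\ge\lambda N$ with $\lambda=t^2/(t^2+1)$, and $\lfloor N\rfloor\neq0$. By Lemma 3,
$$\|a\|^2\|b\|^2F_c=\frac{T(\lfloor N\rfloor)^2}{W(\lfloor N\rfloor)}\ge\lambda^2\frac{T(N)^2}{W(N)}\ge\lambda^2\big(2T(N)-W(N)\big)=\lambda^2U_t .$$

It follows from (3) that $F_c\ge(1-6/t^2)F$, so we take $t=\lceil\sqrt{6/\varepsilon}\,\rceil$.

It remains to count the linear programs. An admissible head is determined by three things: the index $\ell_0$, its values at the levels in $[\gamma_{\ell_0}/t^2,\gamma_{\ell_0}]$, and the position of at most one later jump to $t^2$. That interval contains at most $1+4t\ln t$ levels. So there are at most
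$$L(L+1)(t^2+1)^{1+4t\ln t}$$
admissible heads. Each requires one linear program of size $\mathrm{poly}(S,t)$. ∎

The left inequality in (3) is a converse bound on every LOSR protocol. The algorithm thus returns both a strategy and a proof that the strategy is nearly optimal.

## V. Many Copy and EPR-Assisted Conversion

For many copies, Proposition 1 optimizes over a vector of exponential length. Theorem 4 avoids this, because its running time depends on multiplicities only through their logarithms.

### A. Tensor Products

**Theorem 5.** Let $a=a^{(1)}\otimes\dots\otimes a^{(n)}$ and $b=b^{(1)}\otimes\dots\otimes b^{(n')}$ be given by explicit factors of total bit length $S$. In time $2^{O(\varepsilon^{-1/2}\log^2(1/\varepsilon))}\,\mathrm{poly}(S)$, one can compute a compressed vector $c$ and a number $\tilde F$ with
$$(1-\varepsilon)F\le\tilde F\le F_c\le F .$$

*Proof.* Let $\xi=1/\lceil32S/\varepsilon\rceil$. Round each entry of each factor up to the nearest power of $1+\xi$. Every entry of $a$ and $b$ grows by a factor of at most $(1+\xi)^S\le e^{\varepsilon/32}$. By Lemma 1, the new values $F'_c$ are within a factor $e^{\pm\varepsilon/8}$ of $F_c$.

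The rounded entries are $(1+\xi)^r$ with $0\le r=O(S/\xi)$. Represent each factor by the polynomial whose coefficient of $Z^r$ is the multiplicity of $(1+\xi)^r$. Multiplying these polynomials gives the multiplicities for the tensor products. After clearing denominators, we have compressed lists of size $\mathrm{poly}(S,1/\varepsilon)$.

Apply Theorem 4 to these lists with accuracy $\varepsilon/2$, and output $\tilde F=(1-\varepsilon/8)F'_c$. Then $\tilde F\le F_c$, and
$$\tilde F\ge(1-\varepsilon/8)^2(1-\varepsilon/2)F\ge(1-\varepsilon)F. \qquad ∎$$

### B. Free EPR Pairs

Hayden and Winter [3] bound the communication needed for a conversion when EPR pairs are free. We can evaluate the optimal fidelity at zero communication in that setting. Let $F_{\rm EPR}$ be the supremum of the optimal fidelity when the seed is supplemented with any number of EPR pairs, which need not be returned.

**Theorem 6.** Let $V_t=\max_{N\in\mathcal K}\,[2T(N)-W(N)]$. Then
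$$\Big(1-\frac1{t^2}\Big)F_{\rm EPR}\le\frac{V_t}{\|a\|^2\|b\|^2}\le F_{\rm EPR}.$$
Hence one linear program gives $F_{\rm EPR}$ to relative error $\varepsilon$ in time $\mathrm{poly}(S,1/\varepsilon)$.

*Proof.* Adding $k$ EPR pairs repeats each entry of $b$ exactly $R=2^k$ times. The grid is unchanged, $\|b\|^2$ is multiplied by $R$, and the objective becomes $R\,(2T-W)(N/R)$. Let $f_R$ be the corresponding value of $f$, so that $\|a\|^2\|b\|^2F_{\rm EPR}=\sup_Rf_R/R$.

By (2) and (4), we have $(1-1/t^2)f_R\le RV_t$ for every $R$. Conversely, let $N$ attain $V_t$. The upper bound in (2) gives
$$f_R/R\ge(2T-W)\big(\lfloor RN\rfloor/R\big),$$
and the right side tends to $V_t$ as $R\to\infty$. ∎

Free EPR pairs therefore correspond exactly to dropping the integrality of the counts.

## VI. On the Optimality of the Algorithm

We now show that, without EPR pairs, the enumeration in Theorem 4 is essentially unavoidable. Both lower bounds come from one reduction, which encodes the independence number $\alpha(G)$ of a graph in the fidelity between two nearly maximally entangled states.

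### A. From Independent Sets to Schmidt Coefficients

The reduction has three steps. We pass from independent sets to edge orientations, then to a problem about translates of a pattern on the line, and finally to Schmidt coefficients by exponentiating.

Let $G$ be a simple graph without isolated vertices. An *even subdivision* $G'$ replaces each edge by a path with a positive even number of interior vertices. Define the *fields*
$$h_v=\frac12\quad\text{for interior vertices},\qquad h_v=\frac{3-\deg v}{2\deg v}\quad\text{for }v\in V(G).$$
Note that $|h_v|\le1$, and that $h_v=0$ when $\deg v=3$. For an orientation of $G'$, let $\delta_v$ be the out-degree of $v$ minus its in-degree.

**Lemma 7.** The maximum of $\sum_{v\in V(G')}(\delta_v+h_v)^2$ over all orientations is $C_G+6\alpha(G)$, where
$$C_G=\frac{17}4\big(|V(G')|-|V(G)|\big)-2|E(G)|+\sum_{v\in V(G)}(\deg v-h_v)^2 .$$

*Proof.* Consider the path replacing an edge $uv$, and let it have $r$ interior vertices. Put $\sigma_u=1$ if its edge at $u$ points away from $u$, and $\sigma_u=0$ otherwise. Define $\sigma_v$ likewise. An interior vertex contributes
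$$(\delta+\tfrac12)^2=\tfrac{17}4+\delta-4\cdot\mathbf 1[\delta=0],$$
and the interior values of $\delta$ sum to $2-2\sigma_u-2\sigma_v$.

Along the path, the arrows reverse exactly at the interior vertices with $\delta\ne0$. The number of reversals is odd precisely when $\sigma_u=\sigma_v$. Since $r$ is even, the least possible number of interior vertices with $\delta=0$ is $\mathbf 1[\sigma_u=\sigma_v]$. The best contribution of the interior vertices is therefore
$$\tfrac{17}4r-2+2\sigma_u+2\sigma_v-8\sigma_u\sigma_v .$$

Assign each term $2\sigma_v$ to the vertex $v$. A vertex $v\in V(G)$ with $o$ outgoing edges then contributes
$$(2o-\deg v+h_v)^2+2o=(\deg v-h_v)^2+4o(o-\deg v)+\frac{6o}{\deg v}.$$
The last two terms sum to $0$ for $o=0$ and to $6$ for $o=\deg v$. For intermediate $o$ they sum to at most $-4o+3o<0$.

Let $X$ be the set of vertices of $G$ whose edges all point outward, and let $e(X)$ be the number of edges of $G$ inside $X$. The total is at most $C_G+6|X|-8e(X)$. This is at most $C_G+6\alpha(G)$, because $\alpha(G)\ge|X|-e(X)$. Equality is reached by making a maximum independent set the sources and all other vertices of $G$ sinks. ∎

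**Definition 3.** An *$m$-layout* of $G'$, with $m\ge2$, consists of distinct integers $s_1,\dots,s_m$ and distinct integers $g_v$ for $v\in V(G')$. Each pair $(v,i)$ is a *slot*, located at the *site* $g_v+s_i$. We require the following.

1. Each edge $uv$ is assigned its own site, which holds exactly two slots, one of $u$ and one of $v$.
2. Each vertex with $h_v\ne0$ is assigned a site that holds one slot of $v$ and no other slot.

The layout is *anchored* if, in addition, each site $g_v+s_1$ holds exactly one slot, and every integer $g$ for which $g+s_1,\dots,g+s_m$ are all sites equals some $g_v$.

Given a layout, let $n=|V(G')|$ and $d=mn$. Put $M=2+2\lceil\sqrt m\,\rceil$ if the layout is anchored, and $M=2+2\lceil\sqrt d\,\rceil$ otherwise. Let $x_i=Ms_i$.

Form a list $y_1,\dots,y_d$ by giving each site as many entries as it has slots. Each entry equals $M$ times the site plus an *offset*. The offsets are $+1$ and $-1$ at the site assigned to an edge, $h_v$ at the site assigned to a vertex $v$, and $0$ everywhere else.

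The *cost* of an ordered $m$-tuple $(j_1,\dots,j_m)$ is
$$\min_{z\in\mathbb R}\sum_{i\in[m]}(y_{j_i}-x_i-z)^2 .$$
Let $D$ be the least total cost of a partition of $[d]$ into $n$ ordered $m$-tuples.

**Lemma 8.** We have $0\le D\le d$ and $D=D_0-6\alpha(G)/m$, where
$$D_0=2|E(G')|+\sum_vh_v^2-C_G/m .$$

*Proof.* Call a tuple *aligned at $g$* if its $i$-th entry comes from the site $g+s_i$ for every $i$. An aligned tuple costs at most $m$, as is seen by taking $z=Mg$. Using one aligned tuple per vertex gives $D\le d$. In a tuple that is not aligned, two of the numbers $y_{j_i}-x_i$ differ by at least $M-2$. Its cost is therefore at least $(M-2)^2/2$.

We claim that an optimal partition consists of one tuple aligned at each $g_v$.

If the layout is not anchored, then $(M-2)^2/2>d$, so all tuples are aligned, say at $g'_1,\dots,g'_n$. Counting the entries at each site gives an identity of Laurent polynomials,
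$$\sum_kZ^{g'_k}\sum_iZ^{s_i}=\sum_vZ^{g_v}\sum_iZ^{s_i}.$$
Cancelling the common factor proves the claim.

If the layout is anchored, the aligned tuples are aligned at the positions $g_v$ of distinct vertices. The entries in the other tuples then fill exactly the slots of the remaining vertices, so they can be regrouped into aligned tuples. Since $(M-2)^2/2>m$, this would lower the cost if any unaligned tuple existed. The claim follows.

The only choice that now affects the cost is which endpoint of each edge receives the offset $+1$. Orient the edge away from that endpoint. The offsets $o_1,\dots,o_m$ in the tuple of $v$ then sum to $\delta_v+h_v$, and that tuple costs $\sum_io_i^2-(\delta_v+h_v)^2/m$. Sum over $v$ and apply Lemma 7. ∎

**Lemma 9.** Given an $m$-layout, an integer $\Lambda\ge\max\{d,|x_i|,|y_j|\}$ and a rational $0<\kappa\le n$, set
$$\varepsilon=\frac{\kappa^3}{512\,m^3d^3\Lambda^2}.$$
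In polynomial time one can compute integer lists $a$ and $b$, of lengths $m$ and $d$ and with entries $O(1/\varepsilon)$, and an increasing rational affine function $A$ such that
$$|\tilde F-F|\le\varepsilon\quad\Longrightarrow\quad|A(\tilde F)-\alpha(G)|\le\kappa/3 .$$

*Proof.* Let $\rho=\kappa/(16md)$ and $\theta=\rho/\Lambda$, so that $\rho\le1/16$ and $\varepsilon=\theta^2\kappa/(2md)$. First consider the real lists $a_i=e^{\theta x_i}$ and $b_j=e^{\theta y_j}$, and call their optimal fidelity $F^0$. All their entries lie in $[e^{-\rho},e^\rho]$. We evaluate (1) with Lagrange's identity,
$$\operatorname{dist}(u,\mathbb Ra)^2=\frac1{\|a\|^2}\sum_{i<i'}(u_ia_{i'}-u_{i'}a_i)^2 .$$

For a full block $u_i=b_{j_i}$, put $w_i=y_{j_i}-x_i$. By the mean value theorem,
$$u_ia_{i'}-u_{i'}a_i=\theta e^{\chi}(w_i-w_{i'})\qquad\text{for some }|\chi|\le2\rho .$$
Also, $\frac1m\sum_{i<i'}(w_i-w_{i'})^2=\min_z\sum_i(w_i-z)^2$. So the squared distance of a full block is $\theta^2$ times the cost of its tuple, up to a factor in $[e^{-6\rho},e^{6\rho}]$.

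In a nonempty block that is not full, at least $m-1$ pairs $i<i'$ have exactly one zero entry. Its squared distance is therefore at least $e^{-6\rho}(m-1)/m\ge e^{-6\rho}/2$. This is at least $e^{-6\rho}\theta^2D$, because $\theta^2D\le\rho^2d/\Lambda^2\le1/2$.

Since $\|b\|^2/d\in[e^{-2\rho},e^{2\rho}]$, equation (1) now gives
$$e^{-8\rho}\theta^2D\le d(1-F^0)\le e^{8\rho}\theta^2D .$$
Using $D\le d$ and $e^{8\rho}-1\le16\rho$, we obtain
$$\Big|\frac{d(1-F^0)}{\theta^2}-D\Big|\le16\rho d=\frac\kappa m .$$
Define $A(X)=\frac m6\big(D_0-d(1-X)/\theta^2\big)$. By Lemma 8, $|A(F^0)-\alpha(G)|\le\kappa/6$.

Finally, scale both lists by $\lceil32/\varepsilon\rceil$, and replace each entry by an integer that is larger by a factor in $[1,1+\varepsilon/8]$. The allowed intervals have length greater than $3$, so such integers can be found in polynomial time. Lemma 1 gives $|F-F^0|\le\varepsilon$. Hence $|\tilde F-F^0|\le2\varepsilon$, and
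$$|A(\tilde F)-A(F^0)|\le\frac{md}{6\theta^2}\cdot2\varepsilon=\frac\kappa6. \qquad ∎$$

### B. Two-Qutrit Targets

**Theorem 10.** Fix $m\ge3$. Given a target of Schmidt rank $m$, a seed and a rational $r$, deciding whether $F\ge r$ is NP-complete. This holds even when the entries of $a$ and $b$ are polynomially bounded. Unless $\mathrm P=\mathrm{NP}$, no algorithm estimates $F$ to additive error $\varepsilon$ in time $\mathrm{poly}(S,1/\varepsilon)$.

*Proof.* By Theorem 2, a labelling is a certificate, so the problem is in NP.

Deciding whether $\alpha(G)\ge\alpha_0$ is NP-complete for planar graphs of maximum degree three [18]. We may assume that $G$ has no isolated vertices. Let $\mathbb T$ be the triangular lattice, that is, $\mathbb Z^2$ with two points adjacent when they differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$. By Lemma 12 in Appendix A, we can construct an even subdivision $G'$ that is an induced subgraph of $\mathbb T$ and has polynomially bounded coordinates.

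Let $g_v\in\mathbb Z^2$ be the position of $v$, and take the pattern $(0,0),(1,0),(0,1)$. Each of the six adjacency vectors is a difference of two pattern points in exactly one way. Hence adjacent vertices share exactly one site, and non-adjacent vertices share none. No site holds three slots, since $G'$ has no triangle. A vertex of degree at most two therefore has an unshared site, and a vertex of degree three has $h_v=0$. Both conditions of Definition 3 hold.

Translate the drawing so that all sites lie in $[0,Q)^2$ for an integer $Q$, and map $(p,p')\mapsto p+Qp'$. This gives a 3-layout in $\mathbb Z$. For $m>3$, add the pattern points $s_i=iQ^2$ for $4\le i\le m$, whose slots are all unshared.

Apply Lemma 9 with $\kappa=1$. Both $\Lambda$ and $1/\varepsilon$ are polynomially bounded, and $\alpha(G)\ge\alpha_0$ holds exactly when $A(F)\ge\alpha_0-1/2$. An estimate of $F$ to within $\varepsilon$ also determines $\alpha(G)$. ∎

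### C. The Dependence on the Accuracy

To match Theorem 4 we need $1/\varepsilon$ to be nearly quadratic in the size of a 3SAT instance. This requires a gap in the independence number and a layout of nearly linear length. The gap comes from the following known result.

**Proposition 2** ([19–21])**.** There are constants $B$, $C_0$ and $\gamma\in(0,1)$, and a polynomial-time map with the following properties. It sends a 3SAT instance with $\nu$ clauses to an integer $\alpha_0$ and a graph $G$ on $n_0=O(\nu\log^{C_0}\nu)$ vertices, with all degrees between $1$ and $B$. If the instance is satisfiable, then $\alpha(G)\ge\alpha_0$. Otherwise, $\alpha(G)\le\alpha_0-\gamma n_0$.

Indeed, Dinur's theorem [19], which builds on [20], produces a 3SAT formula of quasilinear size with a constant gap in the fraction of satisfiable clauses. The reduction of [21] bounds the number of occurrences of each variable, at a constant-factor cost in size and gap. One then takes a triangle for each clause and joins contradictory literals.

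**Theorem 11.** Assume ETH. There is a constant $C$ such that no algorithm estimates $F$ to additive error $\varepsilon$ in time
$$2^{\varepsilon^{-1/2}/\log^C(1/\varepsilon)}\,\mathrm{poly}(S).$$
This holds even for explicit lists with $m=O(\log d)$.

*Proof.* Take $G$ from Proposition 2, with vertices $0,\dots,n_0-1$. Let $w=2^k$ be the least power of two with $w\ge Bn_0$. We first place an even subdivision of $G$ on the line so that its edges have only $O(k)$ different lengths.

Give vertex $v$ the *ports* $Bv,\dots,Bv+B-1$. Assign each edge a port of each of its endpoints, using no port twice, and call one of them the first port. Choose a permutation $\tau$ of $\{0,\dots,w-1\}$ that sends the first port of every edge to its second port.

By the rearrangeability of the Beneš network [22], one can find in polynomial time permutations
$$\tau_0=\mathrm{id},\ \tau_1,\ \dots,\ \tau_{2k-1}=\tau$$
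such that $\tau_r(e)$ and $\tau_{r-1}(e)$ differ in at most one binary digit, for all $r$ and $e$.

Place each $v\in V(G)$ at $p_v=Bv$. Replace the edge with first port $e$ by a path whose $2k$ interior vertices are placed at
$$\tau_r(e)+(r+1)w,\qquad r=0,\dots,2k-1 .$$
This is an even subdivision $G'$ whose vertices have distinct positions $p_v\in[0,(2k+1)w)$. The length of every edge has one of the forms
$$w+j,\qquad 2kw+j,\qquad w\pm2^l,\qquad\text{with }0\le j<B,\ 0\le l<k .$$
Let $\Delta_1,\dots,\Delta_q$ be the distinct lengths. They are positive, and $q=O(k)$.

We now define the layout. Put $m=2q+1$ and $g_v=mp_v$. The pattern consists of $s_1=0$ and the points $\sigma$ and $\sigma+m\Delta_\sigma$ for $\sigma\in[q]$.

The site $mp+\sigma$ can hold only two slots: one from a vertex at $p$ and one from a vertex at $p-\Delta_\sigma$. So an edge $uv$ with $p_v-p_u=\Delta_\sigma$ can be assigned the site $mp_v+\sigma$, and different edges get different sites. The sites divisible by $m$ are exactly the $g_v$, and each holds one slot. Both conditions of Definition 3 therefore hold.

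The layout is also anchored. All sites have residues in $\{0,\dots,q\}$ modulo $m$. Suppose that $g,g+1,\dots,g+q$ are sites. If $g$ had a residue in $[q]$, one of these numbers would have residue $q+1$, which is impossible. Hence $g$ is divisible by $m$ and equals some $g_v$.

The parameters are $m=O(k)=O(\log d)$, $d=O(k^2w)$ and $M=O(\sqrt k)$. All sites are $O(k^2w)$, so we may take $\Lambda=O(k^3w)$. Apply Lemma 9 with $\kappa=\gamma n_0=\Omega(w)$. The required accuracy satisfies
$$1/\varepsilon=O(k^{15}w^2)\le\nu^2\log^{C_1}\nu$$
for some constant $C_1$ and all large $\nu$.

An estimate of $F$ to within $1/(\nu^2\log^{C_1}\nu)$ thus gives $\alpha(G)$ to within $\gamma n_0/3$, which decides satisfiability. For $C>C_1/2$, an algorithm with the stated running time would do this in time $2^{o(\nu)}$, contradicting ETH. ∎

Since $F\le1$, relative error $\varepsilon$ implies additive error $\varepsilon$. Theorems 4 and 11 therefore fix the exponent of the running time at $\varepsilon^{-1/2}$, up to logarithmic factors, for both notions of error.

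## VII. On Extensions of the Theory

The lower bounds carry over to mixed and multipartite states, which include bipartite pure states as a special case. The algorithm does not, because it relies on the Schmidt decomposition.

Three questions remain for bipartite pure states. First, Theorem 11 uses targets of logarithmic Schmidt rank, and a smaller exponent may be possible at fixed rank. Second, the target in Theorem 10 depends on the instance, and we do not know whether some single target is hard. Third, our algorithm approximates the error $1-F$ only additively. Whether that error can be approximated efficiently to within a constant factor is open.

## Appendix A: Even Subdivisions in the Triangular Lattice

This appendix proves the drawing lemma used in Theorem 10.

**Lemma 12.** Let $G$ be a planar graph of maximum degree at most three. In polynomial time one can construct an even subdivision of $G$ as an induced subgraph of $\mathbb T$, with polynomially bounded coordinates.

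*Proof.* A planar graph of maximum degree at most four can be drawn in polynomial time in a square grid of polynomial size, with vertices at distinct grid points and edges along internally disjoint grid paths [23]. Scale such a drawing of $G$ by $10$, and let $X$ be the set of integer points on it. In the square lattice, $X$ induces a subdivision of $G$.

The additional adjacencies in $\mathbb T$ have direction $\pm(1,-1)$. Every point of $X$ has a coordinate divisible by $10$. So such an adjacency occurs only next to a point of $10\mathbb Z^2$ at which the drawing uses both the east and north directions, or both the west and south directions. At most one of these cases occurs at any point, since at most three directions are used.

The lattice $\mathbb T$ is invariant under negation and under exchanging the coordinates. We may therefore assume that the point is the origin, that east and north are used, and that south is not. There are two cases.

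- *West is not used.* Delete the origin. The path now runs through $(2,0),(1,0),(0,1),(0,2)$, with no other adjacency among these points.
- *West is used.* Delete the origin and add $(-1,1)$. The point $(0,1)$ now has exactly the three neighbours $(0,2)$, $(1,0)$ and $(-1,1)$. The only other neighbour of $(1,0)$ is $(2,0)$. The only other neighbour of $(-1,1)$ is $(-1,0)$, which continues to $(-2,0)$.

In either case, if the origin represented a vertex of $G$, let $(0,1)$ represent it instead. After all these changes, the point set induces a subdivision of $G$ in $\mathbb T$.

It remains to fix the parities. If the path of an edge has an odd number of interior vertices, choose one of its scaled segments. By symmetry, assume that this is the segment from $(0,0)$ to $(10,0)$. Replace $(5,0)$ by the two points $(4,1)$ and $(5,1)$. The sequence
$$(3,0),\ (4,0),\ (4,1),\ (5,1),\ (6,0),\ (7,0)$$
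is an induced path, and it has one more vertex than before.

Points added in different modifications differ by at least two in some coordinate, so they are not adjacent. The result is an induced even subdivision of $G$. ∎
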